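# A Hilbert modular surface with 660 symmetries is a complete intersection in Gr(2,6)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak p$ be a prime of norm 11 in $\mathbf Q(\sqrt5)$. We prove that the Hilbert modular surface of full level $\mathfrak p$ is the intersection of $\mathrm{Gr}(2,6)$ with five hyperplanes and a quadric, and we give its equations. As a consequence, every equation with Galois group $\mathrm{PSL}_2(\mathbf F_{11})$ can be solved by radicals and Hilbert modular functions of $\mathbf Q(\sqrt5)$.

---

Hirzebruch's resolution of the cusps makes it possible to compute the numerical invariants of any Hilbert modular surface. His further problem, to recognize the surface and its symmetry group in projective terms, has been solved for only a few principal congruence subgroups. Where a solution exists, it has been useful both for Galois representations and in the theory of equations.

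Let $\mathcal O=\mathbf Z[\varepsilon]$, where $\varepsilon=(1+\sqrt5)/2$. For a prime ideal $\mathfrak q$, let $\Gamma(\mathfrak q)$ be the kernel of $\mathrm{PSL}_2(\mathcal O)\to\mathrm{PSL}_2(\mathcal O/\mathfrak q)$. Let $Y(\mathfrak q)$ be obtained from $\Gamma(\mathfrak q)\backslash\mathbf H^2$ by adding the cusps and resolving them minimally.

The smallest primes of $\mathcal O$ have norms 4, 5, 9 and 11, and the first three cases are classical. This paper settles the fourth, where the symmetry group is the simple group $G=\mathrm{PSL}_2(\mathbf F_{11})$ of order 660.

**Theorem 0.1.** *Let $\mathfrak p\subset\mathcal O$ be a prime of norm 11. The cusp forms of weight two embed $Y(\mathfrak p)$ in $\mathbf P^9$ and generate its canonical ring. In a suitable basis $y_1,\dots,y_{10}$, the ideal of relations is generated by the fifteen $4\times4$ Pfaffians of*
$$
M=\begin{pmatrix}
0&y_1&y_3&y_9&y_5&y_4\\
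-y_1&0&y_4&-y_{10}&y_6&-y_5\\
-y_3&-y_4&0&y_1&-y_8&y_7\\
-y_9&y_{10}&-y_1&0&y_3&-y_2\\
-y_5&-y_6&y_8&-y_3&0&y_9\\
-y_4&y_5&-y_7&y_2&-y_9&0
\end{pmatrix}
$$
*and by the quadric*
$$Q=y_1y_{10}+y_2y_9+y_3y_8+y_4y_7+y_5y_6 .$$
*The open surface $\Gamma(\mathfrak p)\backslash\mathbf H^2$ is the complement of sixty lines, which form twelve disjoint pentagons.*

The Pfaffians alone define a smooth Fano threefold $X\subset\mathrm{Gr}(2,6)$ of degree 14. It is the partner of Klein's cubic threefold in the Pfaffian–Grassmannian correspondence, and Gross and Popescu [GP] obtained it as a model of the moduli space of $(1,11)$-polarized abelian surfaces with level structure. So $Y(\mathfrak p)$ is the $G$-invariant quadric section of $X$.

The three smaller levels look as follows. Hirzebruch related $Y(2)$ to the Clebsch cubic [Hi2], and $Y(\sqrt5)$ to a double cover of the icosahedral plane [Hi3]. The surface $Y(3)$ is birational to $\sigma_1=\sigma_2=\sigma_4=0$ in $\mathbf P^5$, where the $\sigma_i$ are the elementary symmetric functions ([vdG], Chapter VIII). The models of levels 2 and 3 enter the work of Shepherd-Barron and Taylor [ST] and of Ellenberg [El] on Serre's conjecture. More recent explicit models concern level one [EK], level two [BFM], levels of type $\Gamma_0$ [Lo], and a threefold [BG]. To our knowledge, no equations were known for $Y(\mathfrak p)$.

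Our application is to a problem in the style of Klein. He solved equations whose group is simple of order 60 or 168 by radicals and elliptic modular functions. Farb, Kisin and Wolfson [FKW] develop this theme systematically, and show that the group of order 360 is handled by $Y(3)$. We obtain such a solution for the group of order 660.

**Corollary 0.2.** *Let $K$ be a finitely generated field over $\mathbf C$. Every equation over $K$ with Galois group $\mathrm{PSL}_2(\mathbf F_{11})$ can be solved by radicals and by Hilbert modular functions of $\mathbf Q(\sqrt5)$ of levels $3$ and $\mathfrak p$.*

The precise meaning is given in Section 3.

The proof of Theorem 0.1 constructs no modular form explicitly. We find the action of $G$ on canonical and bicanonical forms from the holomorphic Lefschetz formula, a method used for Hilbert cusp forms by Meyer and Sczech [MS]. This leaves one ambiguity in the quadratic relations, which is removed by evaluating at a single point of a cusp cycle.

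## 1. Preliminaries

We work over $\mathbf C$. Put $\zeta=e^{2\pi i/11}$, let $R=\{1,3,4,5,9\}$ be the set of nonzero squares in $\mathbf F_{11}$, and let $N=-R$ be the set of nonsquares. Put
$$\beta=\sum_{r\in R}\zeta^r=\tfrac12(-1+\sqrt{-11}).$$
Let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $H$ be the diagonal subgroup of order 5. We regard both in $\mathrm{SL}_2(\mathbf F_{11})$ or in $G$ as convenient.

We need the following irreducible characters of $G$ [Atl]. The two classes of elements of order 5 have been put in one column.

| Class | 1 | order 2 | order 3 | order 5 | order 6 | $u$ | $u^{-1}$ |
|---|---|---|---|---|---|---|---|
| Size | 1 | 55 | 110 | 264 | 110 | 60 | 60 |
| $\chi_1$ | 1 | 1 | 1 | 1 | 1 | 1 | 1 |
| $\chi_5$ | 5 | 1 | $-1$ | 0 | 1 | $\beta$ | $\bar\beta$ |
| $\chi_{10}$ | 10 | 2 | 1 | 0 | $-1$ | $-1$ | $-1$ |

The other irreducible character of degree 5 is $\bar\chi_5$. The other one of degree 10 has value $-2$ on involutions. The character $\chi_1+\chi_{10}$ is that of the action of $G$ on the eleven cosets of a subgroup $A_5$. The subgroups of order 2, 3, 5 have normalizers of order 12, 12, 10.

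On spaces of functions or sections, traces and eigenvalues always refer to the pull-back $g^*$. Such a space has *type* $\chi$ if $\operatorname{tr}g^*=\chi(g)$ for all $g$.

The group $\mathrm{SL}_2(\mathbf F_{11})$ has two irreducible representations of dimension 6, which are exchanged by an outer automorphism. Let $W$ be the one in which $u$ has the eigenvalues $\zeta^{-j}$, $j\in\{0\}\cup R$. We use the following facts from [GP], Theorem 2.6 and its proof.

* $\wedge^2W=W_5\oplus W_{10}$, with irreducible summands of dimensions 5 and 10.
* $X=\mathrm{Gr}(2,W)\cap\mathbf P(W_{10})$ is a smooth threefold. It is therefore a Fano threefold of degree 14 whose Picard group is generated by the hyperplane class.
* Let $A=W_{10}^{\perp}\subset\wedge^2W^*$. The degenerate forms in $\mathbf P(A)$ make up Klein's cubic threefold $B$, which is smooth.

**Lemma 1.1.**

1) *The space $W_{10}^*$ of linear forms has type $\chi_{10}$. It has a basis $y_1,\dots,y_{10}$ with $u^*y_k=\zeta^{-k}y_k$, in which the ideal of $X$ is generated by the $4\times4$ Pfaffians of $M$, and in which $Q$ is $G$-invariant.*

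2) *The span of these Pfaffians has type $\chi_5+\chi_{10}$.*

3) *The quotient $\mathcal R$ of $\mathbf C[y_1,\dots,y_{10}]$ by the Pfaffians and $Q$ is a domain. One has $\dim\mathcal R_1=10$ and $\dim\mathcal R_n=14n(n-1)+11$ for $n\ge2$.*

*Proof.* 1) A lift of an involution of $G$ has the eigenvalues $i$ and $-i$ on $W$, each three times. Its trace is therefore 3 on $\wedge^2W$ and 2 on $W_{10}$. This gives the type. In particular, every $\zeta^k\neq1$ occurs exactly once as an eigenvalue of $u$ on $W_{10}$.

Choose eigenvectors $w_j\in W$ with $uw_j=\zeta^{-j}w_j$, in such a way that the $w_r$, $r\in R$, form an $H$-orbit. Since $H$ acts with determinant one, it fixes $w_0$.

The Plücker coordinate $p_{ij}$ has eigenvalue $\zeta^{-i-j}$. For $r\in R$, the sum $i+j=r$ arises from $p_{0,r}$ and $p_{3r,9r}$, while the sum $6r\in N$ arises only from $p_{r,5r}$. Hence $A$ is spanned by five forms $a\,p_{0,r}+b\,p_{3r,9r}$, with $a,b$ independent of $r$. A form of rank two would be a singular point of $B$, so $ab\ne0$. After rescaling $w_0$, coordinates on $W_{10}$ are given by
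$$y_r=p_{0,r}=p_{3r,9r},\qquad y_{6r}=p_{r,5r}\qquad(r\in R).$$
The matrix $(p_{ij})$, with indices in the order $0,1,3,9,5,4$, is then $M$.

The coordinate ring of $\mathrm{Gr}(2,6)$ is Cohen–Macaulay, with Hilbert series $(1+6t+6t^2+t^3)/(1-t)^9$, and $X$ is a linear section of the expected dimension. So the ideal of $X$ is generated by the fifteen Pfaffians, and these are linearly independent.

Since $\chi_{10}$ is a summand of a permutation character with multiplicity one, there is a nonzero $G$-invariant quadric. Up to a scalar, the only quadric invariant under $u$ and $H$ is $\sum_{r\in R}y_ry_{-r}=Q$.

2) The span of the Pfaffians is $\wedge^4W^*\cong\wedge^2W$. On it, $u^*$ has the eigenvalues $\zeta^{i+j}$, so its trace is $2\beta+\bar\beta=\beta-1$. Thus the summand of dimension 5 has type $\chi_5$.

3) By 2), $Q$ does not vanish on $X$. So $\mathcal R$ is Cohen–Macaulay, with Hilbert series
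$$\frac{(1+t)(1+6t+6t^2+t^3)}{(1-t)^3}=1+10t+39t^2+95t^3+\cdots,$$
which gives the stated dimensions.

If the divisor $X\cap\{Q=0\}$ were reducible or nonreduced, it would be a sum of two hyperplane sections. As $G$ has no subgroup of index two, each of them would be invariant. This contradicts the irreducibility of $W_{10}$. Hence $\mathcal R$ is a domain. ∎

We now turn to the modular surface. The standard facts recalled below are in [Hi1] and [vdG], Chapters I–IV.

The two primes of norm 11 are conjugate and give isomorphic surfaces. We take $\mathfrak p=(\varpi)$, where $\varpi=3+\varepsilon$ is totally positive. Write $Y=Y(\mathfrak p)$ and $Y^\circ=\Gamma(\mathfrak p)\backslash\mathbf H^2$, and let $D=Y\setminus Y^\circ$.

The group $\mathrm{PSL}_2(\mathcal O)$ has one cusp and six classes of elliptic points:

* two of order 2;
* two of order 3, with rotation factors $(\omega,\omega)$ and $(\omega,\omega^2)$;
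* two of order 5, each with rotation factors of the form $(\xi,\xi^2)$, up to order.

Here $\omega$ and $\xi$ are primitive roots of unity of orders 3 and 5. Since these orders are prime to 11, $\Gamma(\mathfrak p)$ acts freely on $\mathbf H^2$.

We have $\varepsilon\equiv-3\pmod{\mathfrak p}$, and this has order 5 in $\mathbf F_{11}^*/\pm1$. So the stabilizer of $\infty$ in $\mathrm{PSL}_2(\mathcal O)$ maps onto the subgroup $\langle u\rangle H$ of order 55. It follows that $\Gamma(\mathfrak p)$ has twelve cusps, which $G$ permutes like the points of $\mathbf P^1(\mathbf F_{11})$. The stabilizer of $\infty$ in $\Gamma(\mathfrak p)$ consists of the maps $z\mapsto\varepsilon^{10n}z+\mu$ with $n\in\mathbf Z$, $\mu\in\mathfrak p$.

This cusp is resolved by the lattice points $A_k=\varpi\varepsilon^{2k}$, which satisfy $A_{k-1}+A_{k+1}=3A_k$. The result is a cycle $D_\infty$ of five smooth rational curves of self-intersection $-3$, which $H$ rotates. We call the five nodes of $D_\infty$ its *corners*. At the $k$-th corner there are local coordinates $s,t$, whose axes are the two branches, with
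$$2\pi i\,z=A_k\log s+A_{k+1}\log t$$
in both real embeddings.

The element $u$ acts by $z\mapsto z+1$. Now $1=(5A_0-A_1)/11$ and $\varepsilon^{-2}\equiv5\pmod{\mathfrak p}$. Therefore
$$u^*s=\zeta^as,\qquad u^*t=\zeta^{2a}t,\qquad a=5^{k+1}.\tag{1}$$
As $k$ runs over the five corners, $a$ runs over $R$. In particular, the corners are the only fixed points of $u$ on $Y$, and elements of order 2, 3, 5 or 6 have no fixed point on $D$.

Finally, $\zeta_{\mathbf Q(\sqrt5)}(-1)=1/30$. Hence $e(Y^\circ)=660\cdot2/30=44$, and proportionality gives $(K_Y+D)^2=88$. Since $(K_Y+D)\cdot D=0$ and $D^2=-60$, we obtain
$$K_Y^2=28,\qquad e(Y)=104,\qquad\chi(\mathcal O_Y)=11.\tag{2}$$
Hilbert modular surfaces are regular, so $p_g(Y)=10$. The map $f\mapsto f\,dz_1\wedge dz_2$ identifies the cusp forms of weight two with $H^0(K_Y)$.

## 2. The canonical model of $Y(\mathfrak p)$

For $g\in G$ put
$$L_m(g)=\sum_i(-1)^i\operatorname{tr}\big(g^*\mid H^i(Y,mK_Y)\big).$$
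This is a virtual character of $G$.

**Lemma 2.1.**

1) *$H^0(K_Y)$ has type $\chi_{10}$.*

2) *The multiplicities of $\chi_1$, $\chi_5$, $\chi_{10}$ in $L_2$ are $0$, $0$, $1$.*

*Proof.* Every $g\ne1$ has isolated fixed points. The holomorphic Lefschetz formula [AB] says that
$$L_m(g)=\sum_{g(P)=P}\frac{(\lambda\mu)^m}{(1-\lambda)(1-\mu)},$$
where $\lambda,\mu$ are the eigenvalues of $g^*$ on the cotangent space at $P$.

Each class of elliptic points gives one $G$-orbit in $Y^\circ$, with a cyclic stabilizer $C$. A generator of $C$ fixes $[N_G(C):C]$ points of this orbit. This number is 6, 4 or 2 when $C$ has order 2, 3 or 5.

*Order 2.* There are twelve fixed points, each contributing $1/4$. Thus $L_0=L_2=3$.

*Order 3.* Four fixed points contribute $1/3$ each. The other four contribute $-\omega^{2m-1}/3$, for one of the two choices of $\omega$. The total is real, because $g$ is conjugate to $g^{-1}$. Thus $L_0=2$ and $L_2=0$.

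*Order 5.* There are four fixed points. We need only the average of $L_m$ over the elements of order 5, which is
$$\sum_{j=1}^4\frac{\xi^{3mj}}{(1-\xi^j)(1-\xi^{2j})}.$$
Using $(1-\xi)^{-1}(1-\xi^2)^{-1}=(1-\xi^3)(1-\xi^4)/5$, we find $1$ for $m=0$ and $-1$ for $m=2$.

*Order 6.* There are no fixed points, so $L_0=L_2=0$.

*Order 11.* By (1),
$$L_m(u)=\sum_{a\in R}\frac{\zeta^{3ma}}{(1-\zeta^a)(1-\zeta^{2a})}.$$
For a primitive eleventh root of unity $x$, multiplying out shows that
$$\frac{11}{(1-x)(1-x^2)}=-x+3x^2+x^3+4x^4+x^5+3x^6-x^7-5x^9-5x^{10}.$$
The coefficients with exponent in $R$ add up to zero, and so do those with exponent in $N$. Thus $L_0(u)=0$. After multiplication by $x^6$, the constant term is $1$, and the two sums are $-6$ and $5$. Thus
$$L_2(u)=(5-6\beta+5\bar\beta)/11=-\beta .$$

Together with (2) and Riemann–Roch, this gives the following table, with averages in the column of order 5.

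| | 1 | order 2 | order 3 | order 5 | order 6 | $u$ | $u^{-1}$ |
|---|---|---|---|---|---|---|---|
| $L_0$ | 11 | 3 | 2 | 1 | 0 | 0 | 0 |
| $L_2$ | 39 | 3 | 0 | $-1$ | 0 | $-\beta$ | $-\bar\beta$ |

The character $L_0-\chi_1$ of $H^2(\mathcal O_Y)$ has degree 10 and scalar product 1 with $\chi_{10}$, so it equals $\chi_{10}$. As $\chi_{10}$ is real, Serre duality gives 1).

For 2), we use $\beta+\bar\beta=-1$ and $\beta\bar\beta=3$:
$$
\begin{aligned}
660\,\langle L_2,\chi_1\rangle&=39+165-264+60=0,\\
660\,\langle L_2,\chi_5\rangle&=195+165-360=0,\\
660\,\langle L_2,\chi_{10}\rangle&=390+330-60=660.
\end{aligned}
$$
∎

Next we study the canonical map $\varphi:Y\dashrightarrow\mathbf P^9$ near the cusps.

**Lemma 2.2.**

1) *$|K_Y|$ has no base point on $D$, and $\varphi$ maps each component of $D$ isomorphically onto a line.*

2) *The differential of $\varphi$ is injective at every point of $D$.*

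3) *$K_Y$ is ample.*

*Proof.* By symmetry, it is enough to prove 1) and 2) along $D_\infty$.

1) Let $\delta=\varepsilon\sqrt5$, a totally positive generator of the different. A cusp form for $\Gamma(\mathfrak p)$ has an expansion
$$f(z)=\sum_{\nu\in\mathcal O,\ \nu\gg0}c(\nu,f)\,e^{2\pi i\operatorname{tr}(\nu z/\varpi\delta)}.$$
At the corner $k=0$, the exponential with index $\nu$ is the monomial $s^{\operatorname{tr}(\nu/\delta)}\,t^{\operatorname{tr}(\nu\varepsilon^2/\delta)}$. For $\nu=1$ this is $st$. Moreover, $dz_1\wedge dz_2$ is a constant multiple of $ds\wedge dt/st$. So the canonical form attached to $f$ is nonzero at this corner exactly when $c(1,f)\ne0$.

By Lemma 2.1, the $H$-invariant cusp forms of weight two make up a space of dimension 2. The substitution $z\mapsto\varpi z$ identifies it with the full space of cusp forms of weight two for $\Gamma_0(\mathfrak p^2)$. The field $\mathbf Q(\sqrt5)$ has narrow class number one, so this space carries a Hecke operator $T_\nu$ for every totally positive $\nu\in\mathcal O$. Furthermore, $c(1,T_\nu f)$ equals $c(\nu,f)$ up to a nonzero normalizing factor ([Sh], §2). Starting from any $f\ne0$, we therefore obtain a form whose coefficient of index 1 is nonzero. Thus the corner $k=0$ is not a base point, and by $H$-symmetry no corner is.

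The operator $u^*$ has ten distinct eigenvalues on $H^0(K_Y)$. Fix a basis of eigenforms. At a corner $P$ with exponent $a$ as in (1), $u^*$ acts on the fiber of $K_Y$ by $\zeta^{3a}$. So exactly one basis element $f_P$ is nonzero at $P$, namely the one with eigenvalue $\zeta^{3a}$. The five forms $f_P$ are distinct.

Let $C$ be a component of $D_\infty$, with corners $P$ and $P'$. Then $K_Y\cdot C=1$, and $f_P,f_{P'}$ restrict to a basis of $H^0(K_Y|_C)$. This proves 1).

2) Let $C'$ be the other component through $P$, and let $P''$ be its second corner. The form $f_{P''}$ vanishes at $P$ and $P'$, hence along $C$. So it induces a section of $(K_Y-C)|_C$, a line bundle of degree 4. This section is nonzero at $P$, because $f_{P''}|_{C'}$ has a simple zero there.

Its divisor is $u$-invariant and has degree less than 11. It is therefore supported at fixed points of $u$, hence at $P'$. So at every point of $C\setminus\{P'\}$, the form $f_{P''}$ is a local equation of $C$. Together with 1), this shows that $d\varphi$ is injective there. Exchanging $P$ and $P'$ completes the proof of 2).

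3) Every rational curve on $Y$ meets $D$, since $Y^\circ$ is covered by $\mathbf H^2$. A $(-1)$-curve would lie in the base locus of $|K_Y|$, which is impossible by 1). So $Y$ is minimal, and it is of general type by (2). A $(-2)$-curve would be contracted by $\varphi$ near a point where it meets $D$, which is impossible by 2). Hence $K_Y$ is ample. ∎

*Proof of Theorem 0.1.* By Lemmas 1.1 and 2.1, there is a $G$-equivariant isomorphism $W_{10}^*\to H^0(K_Y)$. It extends to an equivariant homomorphism of graded rings
$$\rho:\mathbf C[y_1,\dots,y_{10}]\longrightarrow\bigoplus_{n\ge0}H^0(nK_Y).$$
We claim that $\rho$ kills $Q$ and the Pfaffians of $M$.

Since $K_Y$ is ample, Kodaira vanishing shows that $H^0(2K_Y)$ has type $L_2$. By Lemma 2.1 it contains neither $\chi_1$ nor $\chi_5$. So $\rho$ kills $Q$ and the summand of type $\chi_5$ in the span of the Pfaffians.

It remains to treat the summand $I$ of type $\chi_{10}$. Let $E$ be the unique submodule of this type in $H^0(2K_Y)$. Then $\rho(I)$ is either $0$ or $E$. To decide which, fix a corner $P$, with exponent $a\in R$.

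By the proof of Lemma 2.2, $\varphi(P)$ is the coordinate point at which only $y_{-3a}$ is nonzero. We have $-3a\in N$, and a variable with index in $N$ occurs just once above the diagonal of $M$. So $M(\varphi(P))$ has rank two, and **every element of $\rho(I)$ vanishes at $P$.**

On the other hand, $W_{10}^*$ is spanned by eleven linear forms $x_0,\dots,x_{10}$, which are permuted by $G$ and satisfy $\sum x_i=0$. We number them so that $u$ permutes them cyclically. The quadrics $x_i^2-x_j^2$ span a module of type $\chi_{10}$, so $\rho$ maps them into $E$. The point $\varphi(P)$ is fixed by $u$, so its coordinates are $x_i=\zeta^{ki}$ for some $k\not\equiv0\pmod{11}$. In particular, $x_1^2-x_0^2$ is nonzero there. Thus **some element of $E$ does not vanish at $P$.**

It follows that $\rho(I)=0$, which proves the claim.

Hence $\rho$ factors through the ring $\mathcal R$ of Lemma 1.1, which is a domain of dimension three. By Lemma 2.2 the image of $\varphi$ is a surface, so the image of $\rho$ also has dimension three. Therefore $\mathcal R$ injects into the canonical ring.

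By (2), Riemann–Roch and Kodaira vanishing,
$$h^0(K_Y)=10,\qquad h^0(nK_Y)=14n(n-1)+11\quad(n\ge2).$$
These are the dimensions of the $\mathcal R_n$, so $\mathcal R$ is the whole canonical ring. Since $K_Y$ is ample, $Y=\operatorname{Proj}\mathcal R$. The statement about the sixty lines follows from Lemma 2.2. ∎

**Remark 2.3.** The corners of $D_\infty$ are the coordinate points $e_n$, $n\in N$. By (1), adjacent corners have exponents with ratio 5. So the pentagon $D_\infty$ consists of the five lines $\langle e_n,e_{5n}\rangle$, $n\in N$.

**Question 2.4.** Let $(J,\lambda)$ be a principally polarized abelian surface with real multiplication by $\mathcal O$. Then $\lambda\varpi$ is a polarization of type $(1,11)$ with kernel $J[\mathfrak p]$. This maps $Y^\circ$ to the moduli space of $(1,11)$-polarized abelian surfaces with level structure, which is birational to $X$ by [GP]. Is the resulting map $Y\dashrightarrow X$ the embedding of Theorem 0.1? Our proof does not use or decide this.

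## 3. Equations with Galois group $\mathrm{PSL}_2(\mathbf F_{11})$

Although $Y$ is of general type, the threefold $X$ is covered by conics, and a general one meets $Y$ in only four points. This produces points of small degree on every twist of $Y$.

We recall how the conics arise. A line $\ell$ on Klein's cubic $B$ is a pencil of skew forms of constant rank four on $W$. Their kernels span a four-dimensional subspace $W_\ell$, on which the whole pencil vanishes. The five equations of $W_{10}$ therefore reduce to three on $\wedge^2W_\ell$, and
$$C_\ell=\mathrm{Gr}(2,W_\ell)\cap\mathbf P(W_{10})$$
is a conic on $X$. The map $\ell\mapsto C_\ell$ is an isomorphism from the irreducible surface of lines on $B$ to the Hilbert scheme of conics on $X$, and these conics cover $X$. (See [Pu] and [KPS], Appendix B.6.)

The next statement is a versality theorem in the sense of [FKW], with accessory equations of degree at most six.

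**Theorem 3.1.** *Let $K\supset\mathbf C$ be a field and let $L/K$ be a Galois extension with group $G$. Let $U\subset Y^\circ$ be a nonempty $G$-invariant Zariski open set on which $G$ acts freely. Then there is a tower*
$$K\subset K_1\subset K_2\subset K_3\subset K_4,$$
*with steps of degree at most $2,3,6,4$, and a $K_4$-point of*
$$U/G\subset\mathrm{PSL}_2(\mathcal O)\backslash\mathbf H^2$$
*whose fiber in $U$ is the $G$-torsor $\operatorname{Spec}(L\otimes_KK_4)$.*

*Proof.* For a $G$-variety $Z$, let $Z'$ denote its twist by $L/K$. A $K_4$-point of $U'$ is a $G$-equivariant morphism $\operatorname{Spec}(L\otimes_KK_4)\to U$. So it is enough to find such a point.

The set $Y\setminus U$ has codimension at least two in $X$. A general conic on $X$ is a free rational curve, and so it avoids this set ([Ko], II.3.7 and II.3.11). It is not contained in $Y$, because $U$ contains no complete rational curve. By Theorem 0.1, it therefore meets $Y$ in a scheme of length four, which lies in $U$.

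The lines $\ell$ for which this fails sweep out at most a surface in $B$. Through a general point of a smooth cubic threefold pass exactly six lines. So there is a dense $G$-invariant open set $B_0\subset B$ with the following property: each point of $B_0$ lies on exactly six lines $\ell$, and for each of them $C_\ell\cap Y$ has length four and lies in $U$.

The twist of $\mathbf P(W)$ is the Severi–Brauer variety of an algebra of degree 6. Its exponent divides 2, because $W$ is a representation of a double cover of $G$. Its index therefore divides 2, and it is split by an extension $K_1/K$ of degree at most two. Over $K_1$, the twists of $\mathbf P(\wedge^2W)$, $\mathbf P(W_{10})$ and $\mathbf P(A)$ are ordinary projective spaces. In particular, $B'$ is a cubic hypersurface in $\mathbf P^4_{K_1}$.

Intersecting $B'$ with a general $K_1$-line gives a point of $B_0'$ over an extension $K_2/K_1$ of degree at most three. One of the six lines $\ell$ through this point is defined over an extension $K_3/K_2$ of degree at most six. The construction of $C_\ell$ is $G$-equivariant, so $C_\ell\cap Y'$ is a $K_3$-subscheme of $U'$ of length four. It has a point over an extension $K_4/K_3$ of degree at most four. ∎

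Since $G$ has no proper subgroup of index less than 11, the algebra $L\otimes_KK_4$ is still a field. Thus the auxiliary equations leave the Galois group unchanged, and the roots of the given equation are rational functions, over $K_4$, of the values of the ratios $y_i/y_j$ at a point of the fiber.

We say that an equation over $K$ is *solved by radicals and Hilbert modular functions of levels $3$ and $\mathfrak p$* if its splitting field lies in a finite tower of extensions of the following two kinds:

* adjoining a radical;
* adjoining the coordinates of a point in an unramified fiber of
$$\Gamma(\mathfrak q)\backslash\mathbf H^2\longrightarrow\mathrm{PSL}_2(\mathcal O)\backslash\mathbf H^2,\qquad\mathfrak q=(3)\ \text{or}\ \mathfrak p,$$
over a point defined over the field already constructed.

*Proof of Corollary 0.2.* In Theorem 3.1, the steps of degree at most four are solvable by radicals, and the passage from $K_4$ to $L\otimes_KK_4$ is a step of level $\mathfrak p$.

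There remains one equation of degree at most six. After adjoining the square root of its discriminant, it is split by a torsor under $A_6\cong\mathrm{PSL}_2(\mathcal O/3)$. By [FKW], Proposition 3, every $A_6$-torsor becomes a fiber of the cover of level 3 after adjoining radicals. (On the model $\sigma_1=\sigma_2=\sigma_4=0$, one finds a general line on the twisted quadric by square roots and intersects it with the quartic.) This completes the tower. ∎

**Question 3.2.** Can the sextic be avoided? In other words, does every twist of $Y$ have Zariski dense points over the solvable closure of its field of definition? The proof above shows that it would be enough to find a dense set of lines on the twisted Klein cubic over that field.
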